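\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\G}{\mathcal G_W}
\newcommand{\E}{\mathcal E}
\newcommand{\Order}{\mathcal O}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\der}{\mathrm{d}}
\newcommand{\Dt}{\frac{\der}{\der t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\ip}[2]{\left\langle#1,#2\right\rangle}
\DeclareMathOperator{\inter}{int}

\title[Boundary reconstruction by a virial identity]{Boundary reconstruction for the broken ray transform by a virial identity}
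\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ilmavirta's theorem that the weighted and attenuated broken ray transform determines, order by order, weighted integrals of the normal derivatives of a function over boundary geodesics.
A single identity, obtained from the product rule, replaces the analysis of the individual segments of a glancing ray.
We also show that the original statement can fail in one borderline case, in which the endpoints of the geodesic are conjugate and neither is interior to the set of tomography.
\end{abstract}

\subjclass[2020]{Primary 53C65; Secondary 37C83, 35R30}
\keywords{Broken ray transform, boundary determination, glancing rays, virial identity}

\maketitle

\section{Introduction}

Let $M$ be a compact Riemannian manifold with boundary, and let $E\subset\partial M$ be the set on which measurements are made.
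The broken ray transform records the integrals of a function $f$ over the billiard trajectories, or broken rays, that begin and end in~$E$.
We are interested in what these integrals reveal about $f$ and its normal derivatives on~$\partial M$.

Ilmavirta~\cite{I} approached this question with rays that leave a convex boundary at a small angle.
Such a ray follows a geodesic of $\partial M$, and its height $x$ above the boundary oscillates rapidly.
To read off the $k$th normal derivative of $f$, one has to know the local average of~$x^k$.
We obtain all these averages by differentiating $x^k\dot x$.
This quantity has no jumps, because $x$ vanishes whenever $\dot x$ changes sign at a reflection.

\subsection{Main results}

Theorem~\ref{thm:main} is the main theorem of~\cite{I}, with the same regularity and with arbitrary continuous weight and attenuation.
It concerns a boundary geodesic $\sigma$ that runs from $E$ to $E$ and along which the second fundamental form $\II$ is positive.
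It says that the transform of $f$, together with the normal derivatives of order less than $k$ near $\sigma$, determines the integral of $\II(\dot\sigma,\dot\sigma)^{-k/3}\partial_\nu^kf$ over~$\sigma$.

One hypothesis has to be made explicit.
The statement in~\cite{I} only asks that one endpoint lie in $\bar E$ and the other in $\overline{\inter E}$.
The proof given there begins by approximating $\sigma$ with such geodesics that have an endpoint in $\inter E$.
We prove the theorem whenever this approximation exists, which is always the case unless the endpoints are conjugate and both lie outside $\inter E$.
Without the approximation the statement is false in general: proposition~\ref{prop:ex} gives a counterexample for every~$k$.

\subsection{Earlier and related results}

Broken ray transforms arise in partial data problems for elliptic equations~\cite{Es,KS}; see~\cite{I2,JR} for overviews.
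The only earlier proof of theorem~\ref{thm:main} known to us is the one in~\cite{I}.
It consists of eight lemmas.
Convergence of the rays is obtained by compactness, one chart at a time.
The duration of each flight and the area under it are then expanded asymptotically, and the results are summed over the reflections by means of Riemann sums and a discrete Gr\"onwall inequality.
The present proof has two lemmas and needs no charts, no expansions of flights and no sums over reflections.
It also corrects a constant in the reconstruction formula for $k\geq2$ (remark~\ref{rmk:const}).

From~\cite{I} we keep the choice of rays, the energy $\E$ with its Gr\"onwall bound, and the final use of Taylor's formula.
The approximate conservation of $\II(\dot\gamma,\dot\gamma)^{-2/3}\E$ is also found there, and for planar billiards it goes back to Lazutkin~\cite{Laz}.
The idea of deriving an adiabatic invariant from weak convergence and a virial identity is due to Bornemann and Sch\"utte~\cite{BS,B}, who used it for mechanical systems with a strong constraining potential.
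We adapt it to a reflecting wall and to all powers of the height.
For Euclidean convex bodies, the convergence of glancing trajectories to boundary geodesics is also treated in~\cite{CT,Lan}.
The role of $C^3$ regularity in preventing reflections from accumulating was identified by Halpern~\cite{H}.
None of these results is assumed below.

\subsection{Outline}

Section~\ref{sec:not} contains the definitions and the statements.
The two lemmas on glancing rays are proved in section~\ref{sec:conv}, and the theorem is deduced from them in section~\ref{sec:pf}.
The counterexample in section~\ref{sec:ex} is independent of these proofs.

\section{Notation and precise statement of results}
\label{sec:not}

\subsection{Notation and assumptions}

Throughout, $M$ is a compact domain with $C^3$ boundary in a smooth manifold of dimension at least two, and the metric is~$C^3$.
The set of tomography $E\subset\partial M$ is arbitrary; its interior and closure are taken in $\partial M$.
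Geodesics and broken rays have unit speed and positive finite length.
A broken ray consists of geodesic segments of $M$, and at each reflection the normal component of its velocity changes sign while the tangential component is preserved.
We regard velocities as points of the tangent bundle, so that they include the base point.

The weight $w$ and the attenuation $a$ are known continuous functions on~$TM$.
For a piecewise $C^1$ curve $\alpha$ we put
\begin{equation*}
W_\alpha(t)=w(\dot\alpha(t))\exp\left(\int_0^ta(\dot\alpha(s))\,\der s\right).
\end{equation*}
The broken ray transform of a continuous function $f:M\to\R$ assigns the number
\begin{equation*}
\G f(\gamma)=\int_0^TW_\gamma(t)f(\gamma(t))\,\der t
\end{equation*}
to each broken ray $\gamma:[0,T]\to M$ with both endpoints in~$E$.

Let $r$ be the signed distance to $\partial M$, positive inside~$M$.
The geodesic flow and the unit normal of $\partial M$ are $C^2$, so the normal exponential map is a $C^2$ diffeomorphism onto a tubular neighborhood $U$ of~$\partial M$.
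By Gauss's lemma, $\nu=\nabla r$ is the velocity field of the normal geodesics.
Hence $\nu$ is $C^2$ and $r$ is $C^3$ on~$U$ (compare~\cite{F}).
The second fundamental form is the $C^1$ tensor
\begin{equation*}
\II=-\nabla^2r
\end{equation*}
on~$U$.
Since $\nabla_\nu\nu=0$, we have $\II(\nu,\cdot)=0$.
We write $\check z$ for the boundary point nearest to $z\in U$.
For $k\in\N=\{0,1,\dots\}$, the class $C_\nu^k$ consists of the continuous functions on $M$ whose derivatives $\partial_\nu^if$ along the normal geodesics exist and are continuous in $U\cap M$ for $i\leq k$.

For a geodesic $\sigma:[0,L]\to\partial M$ of the boundary we write $\kappa_\sigma=\II(\dot\sigma,\dot\sigma)$.
As in~\cite{I}, we call $\sigma$ \emph{admissible} if $\kappa_\sigma>0$ on $[0,L]$, one endpoint is in $\bar E$, and the other is in $\overline{\inter E}$.
We call an admissible geodesic \emph{proper} if it has an endpoint in $\inter E$.
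Convergence of geodesics means convergence of their initial velocities and their lengths.

\subsection{Statement of results}

\begin{theorem}
\label{thm:main}
Let $k\in\N$ and $f\in C_\nu^k$.
Let $\sigma:[0,L]\to\partial M$ be an admissible geodesic which is proper or is a limit of proper geodesics.
Then
\begin{equation}
\label{eq:goal}
\int_0^LW_\sigma(t)\,\II(\dot\sigma(t),\dot\sigma(t))^{-k/3}\,\partial_\nu^kf(\sigma(t))\,\der t
\end{equation}
can be reconstructed from $\G f$ and the values of $\partial_\nu^if$, $0\leq i<k$, in a neighborhood of $\sigma$ in~$\partial M$.

Every admissible geodesic whose endpoints are not conjugate along it in $\partial M$ is a limit of proper geodesics.
\end{theorem}

The reconstruction is given explicitly by formula~\eqref{eq:formula}.
Induction on the order of the derivative gives the following consequence.

\begin{corollary}
Let $f\in C_\nu^k$.
Assume that for each $i\leq k$, every $F\in C(\partial M)$ is determined by the integrals $\int_0^LW_\sigma\kappa_\sigma^{-i/3}F(\sigma)\,\der t$ over the geodesics of theorem~\ref{thm:main}.
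Then $\G f$ determines $\partial_\nu^if|_{\partial M}$ for all $i\leq k$.
\end{corollary}

\section{Convergence to admissible geodesics}
\label{sec:conv}

Along a broken ray $\gamma$ in $U$ we consider the height, the normal and tangential velocities, the curvature and the energy:
\begin{equation*}
x=r(\gamma),\quad
v=\dot x,\quad
\eta=\dot\gamma-v\nu,\quad
\kappa=\II(\eta,\eta),\quad
\E=\tfrac12v^2+\kappa x.
\end{equation*}
At a reflection $x=0$ and $v$ changes sign, while $\eta$, $\kappa$ and $\E$ are continuous.
Between reflections we have $D_t\dot\gamma=0$ and $\kappa=\II(\dot\gamma,\dot\gamma)$, so that
\begin{equation}
\label{eq:normal}
\dot v=-\kappa,\qquad
\dot\kappa=-\nabla^3r(\dot\gamma,\dot\gamma,\dot\gamma),\qquad
\dot\E=\dot\kappa x
\end{equation}
and
\begin{equation}
\label{eq:tangential}
\dot\gamma=\eta+v\nu,\qquad
D_t\eta=\II(\eta,\eta)\nu-v\nabla_\eta\nu.
\end{equation}

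Fix a boundary geodesic $\sigma:[0,L]\to\partial M$ with $\kappa_\sigma>0$.
Let $\gamma_n$ be broken rays that start on $\partial M$ with $v(0)>0$ and $\dot\gamma_n(0)\to\dot\sigma(0)$.
From now on the quantities above refer to $\gamma_n$, and we omit the index~$n$.
We define $\eps=\eps_n>0$ by
\begin{equation}
\label{eq:eps}
\eps^2=\kappa(0)^{-2/3}\E(0),
\end{equation}
so that $\eps\to0$.
Constants, including those implied by $\Order$ and $\asymp$, are independent of $n$ and~$t$.

\subsection{Uniform convergence}

\begin{lemma}
\label{lma:unif}
For large $n$ the ray $\gamma_n$ is defined on $[0,L]$ and has finitely many reflections there.
We have $\E=\Order(\eps^2)$, $x=\Order(\eps^2)$ and $v=\Order(\eps)$, and intervals without reflections have length $\Order(\eps)$.
Moreover, $\dot\gamma_n\to\dot\sigma$ uniformly on $[0,L]$.
\end{lemma}

\begin{proof}
Choose a compact neighborhood $K\subset TU$ of $\dot\sigma([0,L])$ on which $\II(\xi,\xi)$ is positive.
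We follow the ray as long as $t\leq L$ and $\eta\in K$.
During this time $\kappa\asymp1$ and $\dot\kappa=\Order(1)$, so $|\dot\E|\leq C\E$ by~\eqref{eq:normal}.
Gr\"onwall's inequality gives $\E\asymp\eps^2$.
Therefore $x=\Order(\eps^2)$ and $v=\Order(\eps)$, and $\abs{v}\asymp\eps$ whenever $x=0$.
In particular the ray meets the boundary transversally.
Between reflections $v$ decreases at the rate $\kappa\asymp1$, so a flight lasts at most $C\eps$, and a complete flight lasts at least $\eps/C$.
Thus reflections do not accumulate, and the ray continues until $t=L$ or $\eta$ reaches~$\partial K$.

By~\eqref{eq:tangential}, the continuous curve $\eta$ in $TU$ piecewise solves an equation
\begin{equation*}
\dot\eta=Y(\eta)+vZ(\eta),
\end{equation*}
where $Y$ and $Z$ are fixed $C^1$ vector fields on~$TU$.
The Gauss formula $D_t\dot\sigma=\II(\dot\sigma,\dot\sigma)\nu$ says that $\dot\sigma$ solves the same equation with $v=0$.
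Embed $TU$ smoothly in a Euclidean space.
Then $Y$ is Lipschitz and $Z$ is bounded on $K$, and Gr\"onwall's inequality gives
\begin{equation*}
\abs{\eta(t)-\dot\sigma(t)}\leq C\bigl(\abs{\eta(0)-\dot\sigma(0)}+\eps\bigr)\to0.
\end{equation*}
For large $n$ the curve $\eta$ therefore does not reach $\partial K$, and all the estimates hold on $[0,L]$.
Finally, $\dot\gamma_n=\eta+v\nu\to\dot\sigma$ uniformly.
\end{proof}

\subsection{Weak convergence}

We denote weak convergence in $L^2(0,L)$ by~$\wto$.
We will use the following fact several times:
\begin{equation}
\label{eq:product}
\begin{gathered}
\text{if $F_n\wto F$, and $G_n\to G$ boundedly almost everywhere,}\\
\text{then $F_nG_n\wto FG$.}
\end{gathered}
\end{equation}
It holds because $G_n\phi\to G\phi$ in norm for each $\phi\in L^2(0,L)$, by dominated convergence.

\begin{lemma}
\label{lma:weak}
For every $k\in\N$,
\begin{equation*}
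(x/\eps^2)^k\wto c_k\kappa_\sigma^{-k/3},
\qquad\text{where}\quad
c_k=\prod_{j=1}^k\frac{2j}{2j+1}.
\end{equation*}
\end{lemma}

\begin{proof}
The functions $y=x/\eps^2$ and $e=\E/\eps^2$ are uniformly bounded by lemma~\ref{lma:unif}.
For $j\geq1$, the product rule with $\dot v=-\kappa$ and $v^2=2\E-2\kappa x$ gives the virial identity
\begin{equation}
\label{eq:virial}
R_j\coloneqq(2j+1)\kappa y^j-2jey^{j-1}=-\Dt(y^jv).
\end{equation}
The function $y^jv$ is $\Order(\eps)$, and it is continuous because $y=0$ at reflections.
Hence the integral of $R_j$ over any interval is $\Order(\eps)$.
Since $R_j$ is uniformly bounded and step functions are dense in $L^2(0,L)$, we get $R_j\wto0$.

Next, $\dot e=\dot\kappa y$ by~\eqref{eq:normal}, so
\begin{equation}
\label{eq:adiabatic}
\Dt(\kappa^{-2/3}e)=\tfrac13\kappa^{-5/3}\dot\kappa\,R_1.
\end{equation}
Both $\kappa$ and $\dot\kappa$ are fixed continuous functions of $\dot\gamma_n$, so they converge uniformly, and $\kappa\to\kappa_\sigma>0$.
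By~\eqref{eq:product} the right-hand side of~\eqref{eq:adiabatic} tends weakly to zero.
The continuous function $\kappa^{-2/3}e$ equals $1$ at time zero by~\eqref{eq:eps}, so integration over $[0,t]$ shows that it tends to $1$ for every~$t$.
Thus $e/\kappa\to\kappa_\sigma^{-1/3}$ pointwise and boundedly.

We now rewrite the definition of $R_j$ as
\begin{equation*}
y^j=\frac{2j}{2j+1}\cdot\frac{e}{\kappa}\cdot y^{j-1}+\frac{R_j}{(2j+1)\kappa}.
\end{equation*}
The lemma follows from~\eqref{eq:product} by induction on $j$, starting with $y^0=1$.
\end{proof}

\begin{remark}
\label{rmk:const}
The constant $c_k=\int_0^1(1-s^2)^k\,\der s$ is the mean of the $k$th power of a parabolic arc of unit height.
Lemma~15 in the arXiv version of~\cite{I} has $(2/3)^k$ in its place, which is correct only for $k\leq1$; for instance, $c_2=8/15$.
This affects the normalization of the reconstruction formula, but not the statement of the theorem.
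\end{remark}

\section{Proof of theorem~\ref{thm:main}}
\label{sec:pf}

Suppose first that $\sigma(0)\in\bar E$ and $\sigma(L)\in\inter E$.
Choose the rays $\gamma_n$ of section~\ref{sec:conv} so that they start in $E$, and let $L_n$ be the last reflection time in $[0,L]$.
By lemma~\ref{lma:unif} we have $L_n\to L$ and $\gamma_n(L_n)\to\sigma(L)$.
For large $n$ the ray $\gamma_n|_{[0,L_n]}$ therefore ends in $E$, and $\check\gamma_n$ stays in the neighborhood where the lower order derivatives are given.
So the number
\begin{equation*}
D_n=\G f(\gamma_n|_{[0,L_n]})-\int_0^{L_n}W_{\gamma_n}\sum_{0\leq i<k}\frac{x^i}{i!}\partial_\nu^if(\check\gamma_n)\,\der t
\end{equation*}
can be computed from the data.
Taylor's formula along the normal geodesics and the continuity of $\partial_\nu^kf$ give
\begin{equation*}
\frac{k!}{\eps^{2k}}D_n
=\int_0^{L_n}(x/\eps^2)^k\,W_{\gamma_n}\bigl(\partial_\nu^kf(\sigma)+o(1)\bigr)\,\der t,
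\end{equation*}
where the error $o(1)$ is uniform in~$t$.
Since $W_{\gamma_n}\to W_\sigma$ uniformly and $L_n\to L$, lemma~\ref{lma:weak} and~\eqref{eq:product} yield
\begin{equation}
\label{eq:formula}
\lim_{n\to\infty}\frac{k!}{c_k\eps_n^{2k}}D_n
=\int_0^LW_\sigma\,\kappa_\sigma^{-k/3}\,\partial_\nu^kf(\sigma)\,\der t.
\end{equation}
This is the integral~\eqref{eq:goal}.

If instead $\sigma(0)\in\inter E$ and $\sigma(L)\in\bar E$, we construct the rays for the geodesic $t\mapsto\sigma(L-t)$ and evaluate $\G f$ on the reversed rays $\beta_n(t)=\gamma_n(L_n-t)$.
The only change is that $W_{\gamma_n}(t)$ is replaced by $W_{\beta_n}(L_n-t)$, which tends uniformly to $W_\sigma(L-t)$.
The limit is again~\eqref{eq:goal}.
This settles all proper geodesics.

If $\sigma$ is a limit of proper geodesics, then these eventually lie in the given neighborhood of $\sigma$, and their integrals~\eqref{eq:goal} converge to that of~$\sigma$.

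For the last claim we may assume that $\sigma(L)\in\overline{\inter E}$, reversing $\sigma$ if necessary.
If the endpoints are not conjugate, the exponential map of $\partial M$ at $\sigma(0)$ is a $C^1$ diffeomorphism near $L\dot\sigma(0)$.
It thus maps some vectors $\xi_j\to L\dot\sigma(0)$ into $\inter E$.
The corresponding geodesics converge to $\sigma$, and they are proper for large~$j$.
\qed

\section{Conjugate endpoints}
\label{sec:ex}

We finish by showing that admissibility alone is not enough for the conclusion of theorem~\ref{thm:main}, even when $E$ is open.

\begin{proposition}
\label{prop:ex}
Let $M$ be the closed unit ball in $\R^3$, let $a=0$, and put
\begin{equation*}
E=\{z\in\partial M;\ z_2>\abs{z_1},\ \abs{z_3}>1/2\}.
\end{equation*}
The geodesic $\sigma(t)=(\sin t,0,\cos t)$, $0\leq t\leq\pi$, is admissible.
There is a continuous weight $w$ such that for every $k\in\N$ the function $f(z)=(1-\abs{z}^2)^k$ satisfies $\G f=0$ and $\partial_\nu^if|_{\partial M}=0$ for $i<k$, while the integral~\eqref{eq:goal} is nonzero.
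\end{proposition}

Thus $f$ has the same data as the zero function, but a different value of~\eqref{eq:goal}.

\begin{proof}
The poles lie in the closure of the open set $E$, and $\kappa_\sigma=1$, so $\sigma$ is admissible.
Choose $\psi\in C^\infty(\R^3)$ with $\psi(z)=\pm1$ for $\pm z_3\geq1/2$, and put $\chi(J)=\max(J_2^2-J_1^2,0)$ for $J\in\R^3$.
For a unit vector $\xi$ at $z\in M$, let $[p,q]$ be the chord through $z$ in the direction $\xi$, with $p=q=z$ if $\xi$ is tangent to the sphere.
We define
\begin{equation*}
w(z,\xi)=\chi(z\times\xi)\int_0^1\ip{\nabla\psi(p+s(q-p))}{\xi}\der s.
\end{equation*}
This is continuous, and we extend it to $TM$ so that it is positively homogeneous of degree one in~$\xi$.

Along a broken ray $\gamma:[0,T]\to M$ with endpoints in $E$, the angular momentum $J=\gamma\times\dot\gamma$ is constant.
All chords of the ray have distance $\abs{J}$ from the origin, so the radial function $f$ has the same mean $\mu$ on each of them.
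On a chord $[p,q]$ the weight has the constant value $\chi(J)(\psi(q)-\psi(p))/\abs{q-p}$.
Summing over the chords, we find
\begin{equation*}
\G f(\gamma)=\mu\,\chi(J)\bigl(\psi(\gamma(T))-\psi(\gamma(0))\bigr).
\end{equation*}
The last factor vanishes if the endpoints are in the same hemisphere.
If they are not, a positive linear combination $u$ of the endpoints has $u_3=0$ and $u_2>\abs{u_1}$.
As $\ip{J}{u}=0$, this forces $\abs{J_2}\leq\abs{J_1}$, and so $\chi(J)=0$.
Hence $\G f=0$.

Near the boundary $f=r^k(2-r)^k$.
Its normal derivatives of order less than $k$ vanish on $\partial M$, and $\partial_\nu^kf=2^kk!$ there.
Since $\sigma\times\dot\sigma=(0,1,0)$, we have $W_\sigma=\Dt\psi(\sigma)$.
The integral~\eqref{eq:goal} therefore equals $2^kk!\,(\psi(\sigma(\pi))-\psi(\sigma(0)))=-2^{k+1}k!$.
\end{proof}

The weight in this example changes sign.
We do not know whether the same failure can occur with a positive weight.

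\end{document}
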